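# A short proof for partially dynamic packing and covering LPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Kiss and Saranurak showed that $(1+\epsilon)$-approximate solutions to a packing–covering LP with $N$ nonzeros can be maintained deterministically under $t$ partially dynamic updates in total time $\tilde O(N/\epsilon^3+t/\epsilon)$. We give a short, self-contained proof, with the bound $\tilde O(N/\epsilon^3)+O(t)$. One loop handles both update directions, and its only step is to multiply a coordinate by a fixed constant. It never guesses the optimum. One potential function bounds the number of steps.

## 1. Introduction

For nonnegative $A\in\mathbb R^{m\times n}$, $b\in\mathbb R^m$ and $c\in\mathbb R^n$, consider the dual pair

$$\text{covering: }\min\{c^\top x: Ax\ge b,\ x\ge0\},\qquad \text{packing: }\max\{b^\top y: A^\top y\le c,\ y\ge 0\}.$$

An update is *restricting* if it decreases an entry of $A$ or increases an entry of $b$ or $c$. It is *relaxing* if it does the opposite. A sequence is *partially dynamic* if its updates are all restricting or all relaxing. Entries may become zero or cease to be zero.

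Let $N$ be the maximum number of nonzeros in the LP. Let $W$ be the ratio between an upper and a lower bound on all nonzero entries.

**Theorem 1.** *Let $0<\epsilon\le1$. Under $t$ partially dynamic updates, a deterministic algorithm explicitly maintains feasible solutions $x,y$ with $c^\top x\le(1+\epsilon)\,b^\top y$, or correctly reports that the covering LP is infeasible. Its total time, including preprocessing, is*

$$O\!\left(\frac{N\log N\,\log(NW/\epsilon)}{\epsilon^3}+t\right).$$

By weak duality, both solutions are within a factor $1+\epsilon$ of optimal. So Theorem 1 contains the main theorem of Bhattacharya, Kiss and Saranurak [BKS, Theorem 1.1].

**Conventions.** As in [BKS], the bounds on the entries are known in advance and $m+n\le N$ (otherwise read $N+m+n$ for $N$). Also as there, operations on reals, including powers and logarithms, have unit cost. An update points to the entry it changes; locating it in a search tree instead would add $O(\log N)$ per update. For a nonnegative vector $x$, we write $|x|$ for the sum of its entries.

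### Previous work

The static problem can be solved in $\tilde O(N/\epsilon)$ time [AO, WRM], now also deterministically [DK]. For the dynamic problem, the only proof we know is that of [BKS]. It uses two algorithms. Write $\Lambda=\log(NW/\epsilon)$.

- Restricting updates take time $O(N\Lambda^5/\epsilon^3+t\Lambda/\epsilon)$, using a "whack-a-mole" algorithm analysed through the experts regret bound.
- Relaxing updates take time $O(N\Lambda^3/\epsilon^3+t\Lambda/\epsilon)$, using a dynamic version of the mixed packing–covering solvers of Young [Y14] and Quanrud [Q].

The authors note that the second algorithm can also replace the first. The following table therefore compares our proof with that shorter route.

| Task | [BKS] | Here |
|---|---|---|
| Unknown, changing optimum | $\Theta(\log(nW)/\epsilon)$ copies, one per guess | One run |
| Step length | Computed from per-column heaps | A fixed factor |
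| Counting steps | Assign pivots and bucket their values | Bound the largest coordinate |
| Well-covered rows | Exempt them from the step rule and bound the error | No special treatment |

### What is new

We smooth the maximum packing load and the minimum coverage by *homogeneous* functions $F$ and $G$. We then use the slightly unbalanced potential $F/G^{\theta}$, with $\theta$ just below $1$.

The iterate only grows and is never rescaled. Since the potential never increases, the iterate can grow substantially only by improving the scale-free ratio $F/G$. That ratio is at least inverse polynomial, so the growth is bounded. This one bound pays for all the work.

The other ingredients are known. Comparing smoothed packing and covering derivatives is Young's rule [Y01], and lazily maintained estimates appear in [Y14]. Multiplicative increments go back to Luby and Nisan [LN]. Power and $\ell_p$ potentials appear in static solvers [DFO, JLT], and [DK] exploits scale invariance through logarithms. From [BKS] we take the observation that monotone updates can only help such a potential. Our running maximum plays the role of their "pseudo-updates".

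## 2. The algorithm

We treat both update directions at once by working with a packing matrix $P$ and a covering matrix $C$.

**Theorem 2.** *Let $P,C$ be nonnegative matrices with the same number of columns. Each of $t$ updates decreases an entry of $P$ or increases an entry of $C$. Suppose that $P$ never has a zero column and $C$ never has a zero row.*

*Let $N$ bound the total number of rows, columns and positions that are ever nonzero. Let $R\ge N$ be such that all nonzero entries stay in $[1/R,R]$. For $0<\eta\le 1$, put $T=\eta^{-3}\log N\log R$.*

*In deterministic total time $O(NT+t)$, one can maintain nonzero vectors $z,u,v\ge0$ and numbers $\alpha,\beta>0$ such that*

$$Pz\le\alpha\mathbf 1,\qquad Cz\ge\beta\mathbf 1,\qquad P^\top u\ge C^\top v,\qquad \alpha|u|\le e^{8\eta}\beta|v|. \tag{1}$$

*Moreover, $\alpha$, $\beta$ and each coordinate of $z,u,v$ change $O(T)$ times.*

A row of $P$ that is initially zero stays zero. We ignore it and give it weight $u_i=0$. Let $d\ge 2$ be the total number of remaining rows of $P$ and $C$, and set

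$$p=\lceil \eta^{-1}\ln d\rceil,\qquad \gamma=e^{\eta/(2p+1)}.$$

For $s>0$, let $\hat s$ be $s$ rounded up to an integer power of $\gamma$.

Start with $z=\mathbf 1$. Let $\ell_i$ be the **largest value that $(Pz)_i$ has had so far**, and let $h=Cz$. Define

$$F=\Big(\sum_i \ell_i^{\,p}\Big)^{1/p}\ \ge\ \max_i\ell_i,\qquad G=\Big(\sum_j h_j^{-p}\Big)^{-1/p}\ \le\ \min_j h_j .$$

The other outputs are given at all times by

$$\alpha=\hat F,\qquad \beta=\hat G/\gamma,\qquad u_i=e^{3\eta}\,\frac{\hat\ell_i^{\,p-1}}{\hat F^{\,p}},\qquad v_j=\frac{\hat G^{\,p}}{\hat h_j^{\,p+1}}.$$

The whole algorithm is the following loop, run at the start and after each update.

> **While some column $k$ has $(P^\top u)_k<(C^\top v)_k$, multiply $z_k$ by $\gamma$.**

Call one such multiplication a *step*. All of $z_k,\ell_i,h_j,F,G$ are positive and nondecreasing over time.

The weights $u,v$ approximate the derivatives

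$$u_i^*=\frac{\partial\ln F}{\partial \ell_i}=\frac{\ell_i^{\,p-1}}{F^{p}},\qquad v_j^*=\frac{\partial \ln G}{\partial h_j}=\frac{G^{p}}{h_j^{\,p+1}}.$$

Indeed, each rounded value is within a factor $\gamma$ of the true one, and $\gamma^{2p+1}=e^\eta$. Hence

$$e^{2\eta}u^*\le u\le e^{4\eta}u^*,\qquad e^{-\eta}v^*\le v\le e^{\eta}v^*. \tag{2}$$

### 2.1 The iterate stays bounded

**Lemma 3.** *Let $\theta=e^{-\eta}$. The potential $F/G^\theta$ never increases.*

*Proof.* An update leaves $\ell$, and hence $F$, unchanged. It cannot decrease $G$.

For a step, let $z_k$ grow continuously to $\gamma$ times its old value, with $u,v$ frozen at their old values. Each $s\in\{\ell_i,h_j,F,G\}$ stays in $[s_{\rm old},\gamma s_{\rm old}]$. This interval also contains the rounding of $s_{\rm old}$, so (2) holds throughout the step.

As a function of $z_k$, the load $\ell_i$ is continuous and piecewise linear, with slope $0$ or $P_{ik}$. The coverage $h_j$ has slope $C_{jk}$. Therefore, except at finitely many points,

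$$\frac{d\ln F}{dz_k}\le (P^\top u^*)_k\le e^{-2\eta}(P^\top u)_k< e^{-2\eta}(C^\top v)_k\le e^{-\eta}(C^\top v^*)_k=\theta\,\frac{d\ln G}{dz_k}.$$

Integrating proves the claim. ∎

**Lemma 4.** *Each of $z_k,\hat\ell_i,\hat h_j,\hat F,\hat G$ changes $O(T)$ times. In particular, the loop always stops.*

*Proof.* Let $Z=\max_k z_k$. Every $\ell_i$ and $h_j$ lies in $[1/R,\,R^2Z]$. Also $\max_i\ell_i\ge Z/R$, because $P$ has no zero column. As there are at most $R$ rows,

$$Z/R\le F\le R^3Z,\qquad R^{-2}\le G\le R^2Z .$$

So the potential is always at least $Z^{1-\theta}/R^3$. Initially $Z=1$, and the potential is at most $R^5$. Lemma 3 now gives $Z^{1-\theta}\le R^8$. Since $1-\theta\ge\eta/2$, at all times

$$Z\le R^{16/\eta}.$$

Thus each listed quantity is a nondecreasing power of $\gamma$ in $[R^{-2},\,\gamma R^{3+16/\eta}]$. The number of such powers is

$$O\Big(\frac{\log R}{\eta\ln\gamma}\Big)=O\Big(\frac{p\log R}{\eta^2}\Big)=O(T).\qquad ∎$$

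### 2.2 Correctness

We check (1) when the loop stops. The first two inequalities follow from $(Pz)_i\le\ell_i\le F\le\alpha$ and $h_j\ge G\ge\beta$. The third is the stopping condition.

For the fourth, let $q$ be a positive probability vector with at most $d$ entries. Jensen's inequality gives

$$\sum_i q_i^{1-1/p}\le d^{1/p}\le e^\eta,\qquad \sum_j q_j^{1+1/p}\ge d^{-1/p}\ge e^{-\eta}.$$

Taking $q_i=(\ell_i/F)^p$ in the first inequality gives $F|u^*|\le e^\eta$. Taking $q_j=(G/h_j)^p$ in the second gives $G|v^*|\ge e^{-\eta}$. By (2),

$$\alpha|u|\le\gamma e^{5\eta},\qquad \beta|v|\ge\gamma^{-1}e^{-2\eta}.$$

The ratio of these bounds is $\gamma^2e^{7\eta}\le e^{8\eta}$, as required.

### 2.3 Running time

Store the matrices sparsely, by rows and by columns. Store $z$, $Pz$, $\ell$, $h$, the two sums defining $F$ and $G$, the rounded values, and $u,v$. Also store $g=P^\top u-C^\top v$ and a doubly linked list of the columns with $g_k<0$. Initialization takes $O(N)$ time. There are three kinds of further work.

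1. **Steps.** A step on $z_k$ changes $Pz,\ell,h$ only in the rows that meet column $k$. Each such row costs $O(1)$, including the correction to its sum. By Lemma 4, each column has $O(T)$ steps.
2. **Updates.** An update changes one coordinate of $Pz$ or $h$, and one term of one $g_k$. This costs $O(1)$.
3. **Weight changes caused by either.** We recompute $u_i$ only when $\hat\ell_i$ or $\hat F$ changes, which happens $O(T)$ times by Lemma 4. Each time, we correct $g$ and the list at cost $O(1)$ per nonzero of row $i$. The same holds for $v_j$, with $\hat h_j$ and $\hat G$.

Each matrix position is charged $O(T)$ times, so the total is $O(NT+t)$. Lemma 4 also gives the stated bound on changes to the outputs. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

### 3.1 Unit costs and demands

Let $B$ be a nonnegative matrix that never has a zero row, and whose entries only increase or only decrease. Define $N,R,T$ for $B$ as in Theorem 2. We maintain $x',y'\ge0$ with

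$$Bx'\ge\mathbf 1,\qquad B^\top y'\le\mathbf 1,\qquad |x'|\le e^{8\eta}|y'|. \tag{3}$$

**If $B$ increases,** take $P=\mathbf 1^\top$ and $C=B$, so that $u$ is a positive scalar. Put $x'=z/\beta$ and $y'=v/u$. By (1), both are feasible and

$$|x'|\le\alpha/\beta\le e^{8\eta}|y'|.$$

**If $B$ decreases,** take $P=B^\top$ and $C=\mathbf 1^\top$, so that $v$ is a positive scalar. Put $x'=u/v$ and $y'=z/\alpha$. By (1), both are feasible and

$$|x'|\le e^{8\eta}\beta/\alpha\le e^{8\eta}|y'|.$$

The extra row at most doubles $N$ and $R$. Each coordinate of $x'$ and $y'$ is a quotient of two numbers that change $O(T)$ times. So we can keep both vectors explicitly in total time $O(NT+t)$.

### 3.2 General data

It remains to rescale rows and columns. One dummy column takes care of zero rows of $A$ and zeros in $b$ and $c$.

Divide $A,b,c$ by a common number so that all nonzero entries lie in $[1,W]$. Set $\eta=\epsilon/20$ and $K=4mW^2/\eta$. Let $\bar b_i$ be $\max(b_i,1)$ rounded up to a power of $e^\eta$. Let $\bar c_j$ be $\max(c_j,1)$ rounded down to a power of $e^\eta$.

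Call column $j$ *free* if $c_j=0$. Call row $i$ *idle* if $b_i=0$ or it has a nonzero in a free column, and *live* otherwise. Let $x^{\rm free}$ equal $W$ on free columns and $0$ elsewhere. This vector costs nothing and satisfies every idle row.

Run Section 3.1 on the matrix with columns $0,1,\dots,n$ given by

$$B_{ij}=\frac{A_{ij}}{\bar b_i\bar c_j}\quad(j\ge1),\qquad B_{i0}=\begin{cases}K&\text{if $i$ is idle},\\ 1/K&\text{if $i$ is live}.\end{cases}$$

It has no zero row, and outside column $0$ its nonzero entries lie in $[1/(2W^2),W]$. Restricting updates never make a live row idle, and relaxing updates never make an idle row live. So restricting updates only decrease $B$, and relaxing updates only increase it.

**Output.** If some live row of $A$ is zero, the covering LP is infeasible, and we report this. If no row is live, then $x=x^{\rm free}$ and $y=0$ are optimal. Otherwise, output

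$$x_j=x_j^{\rm free}+\frac{x'_j}{(1-\eta)\bar c_j},\qquad y_i=\begin{cases}y'_i/\bar b_i&\text{if $i$ is live},\\0&\text{if $i$ is idle}.\end{cases} \tag{4}$$

**Correctness of (4).** By (3), $|x'|\le2|y'|$. We first show that the coordinates discarded in (4) are negligible.

- Every row of $B$ has an entry at least $1/(2W^2)$, so $y'_i\le 2W^2$ for all $i$. Hence $x'_0\le2|y'|\le4mW^2=\eta K$, and column $0$ contributes at most $\eta$ to each live row.
- A live row has all entries at most $W$, so $|y'|\ge|x'|/2\ge1/(2W)$. The constraint of column $0$ then gives $\sum_{i\text{ idle}}y'_i\le1/K\le\eta|y'|$.

The first point gives $(Ax)_i\ge\bar b_i\ge b_i$ on live rows, and $x^{\rm free}$ covers the idle rows. So $x$ is feasible.

A free column meets only idle rows, so it has $(A^\top y)_j=0$. Any other column has $(A^\top y)_j\le\bar c_j\le c_j$. So $y$ is feasible.

Finally, $c^\top x\le e^\eta|x'|/(1-\eta)$, and the second point gives $b^\top y\ge e^{-\eta}(1-\eta)|y'|$. By (3),

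$$\frac{c^\top x}{b^\top y}\le\frac{e^{10\eta}}{(1-\eta)^2}\le e^{13\eta}\le 2^\epsilon\le1+\epsilon .$$

**Time.** Each $\bar b_i$ and $\bar c_j$ changes $O(\eta^{-1}\log (2W))$ times, and each change rescales one row or column of $B$. Each row switches between idle and live at most once. Hence $B$ receives $t+O(N\eta^{-1}\log (2W))$ updates.

For each row of $A$, keep a count of its nonzeros and of its nonzeros in free columns. Also count the live rows and the live zero rows. These counters identify the idle rows and the current output case. They cost $O(N+t)$ in total, since each column switches between free and non-free at most once.

Each coordinate of (4) changes $O(T)$ times. The number of live rows is monotone, so we switch to or from the output $(x^{\rm free},0)$ at most once.

The matrix $B$ has size $O(N)$ and nonzero entries in $[1/K,K]$. Thus $T=O(\epsilon^{-3}\log N\log(NW/\epsilon))$, and the total time is $O(NT+t)$. This proves Theorem 1. ∎

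**Remark (mixed programs).** For $P,C$ as in Theorem 2, the same loop also approximately decides whether some $x\ge0$ has $Px\le\mathbf 1$ and $Cx\ge\mathbf 1$. This is the standard form of the problem in [BKS, Theorem 1.4]. If $\alpha\le e^{8\eta}\beta$, then $x=z/\beta$ satisfies $Cx\ge\mathbf 1$ and $Px\le e^{8\eta}\mathbf 1$. Otherwise (1) gives $|u|<|v|$. The system is then infeasible, because a solution $x$ would give $|u|\ge u^\top Px\ge v^\top Cx\ge|v|$.
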